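\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}}

\begin{document}
\title[Maximal entropy dissipation among all weak solutions]{Maximal Entropy Dissipation among All Weak Solutions, on the Line and at a Traffic Junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dafermos' entropy rate criterion requires a solution of a conservation law to dissipate one given entropy at least as fast as any other weak solution. For a single equation it is known to agree with the usual entropy condition among piecewise smooth solutions. We study it among all bounded weak solutions. For every Lipschitz flux and every strictly convex entropy, a solution satisfying the criterion is the Kru\v{z}kov solution. At a traffic junction, where only conservation of mass is assumed, the criterion also forces the coupling condition of Holden--Risebro and Holle. The converse holds only in an exceptional case: for concave or $C^2$ fluxes on the line, the criterion can be met for all initial data if and only if the flux is a multiple of the entropy up to an affine function. A corresponding classification is given at the junction.
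\end{abstract}
\maketitle

\section{Introduction}

Weak solutions of a scalar conservation law
\begin{equation}\label{eq:law}
\partial_t\rho+\partial_xf(\rho)=0
\end{equation}
are not determined by their initial data. Kru\v{z}kov \cite{Kr} restores uniqueness by imposing an inequality for every convex entropy. On a road network, where \eqref{eq:law} is the Lighthill--Whitham--Richards (LWR) model, a coupling condition has to be chosen at each junction in addition. It is natural to ask whether one principle can make both choices.

Dafermos \cite{Da73} proposed such a principle: fix one entropy, and require that its integral decreases at every instant at least as fast as along any other weak solution. For a single equation he proved that this agrees with the usual entropy condition in the class of piecewise smooth solutions. See \cite[Section 9.7]{Da} for wave fans and \cite{Ta} for a recent account. For the Euler equations in two dimensions, solutions obtained by convex integration can dissipate faster than the classical Riemann solution \cite{CK,CFKM}, and it is conjectured in \cite{CFKM} that for generic data no solution satisfies the criterion.

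Less is known about rough solutions of \eqref{eq:law}. If $f$ is strictly convex, one local entropy inequality implies all the others, by results of Panov \cite{Pa94} and De Lellis, Otto and Westdickenberg \cite{DOW}. For non-convex $f$ this is false \cite{LeF}. Blaser and Rivi\`ere \cite{BR} consider uniformly convex fluxes and solutions whose entropy production is a measure. They show that a minimizer of the total variation of this measure is the entropy solution. Brenier \cite{Br} relates entropy solutions of Burgers' equation to the minimization of the time integral of the quadratic entropy.

Holle \cite{Ho} brought the idea to traffic junctions. For Riemann data and concave fluxes he maximizes a balance of entropy fluxes at the vertex, in which stationary shocks are deliberately left out. He identifies the resulting coupling condition with that of Holden and Risebro \cite{HR} and proves that the Cauchy problem is well posed. Whether this condition follows from Dafermos' criterion itself is not decided there.

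In this paper the criterion is applied to all bounded weak solutions. No regularity, entropy inequality or coupling condition is assumed.

We consider two geometries. The first is the line, which we regard as a single road $\Omega=\R$. The second is a junction with $n\ge1$ incoming roads $\Omega_i=(-\infty,0)$ and $m\ge 1$ outgoing roads $\Omega_j=(0,\infty)$, indexed together by $h=1,\dots,n+m$. On road $h$ the density takes values in $K_h=[0,b_h]$. The following assumptions are used.
\begin{itemize}[leftmargin=3.5em]
\item[\bf(f.1)] $f_h\colon K_h\to\R$ is Lipschitz continuous and $f_h(0)=f_h(b_h)=0$.
\item[\bf(f.2)] $f_h$ is not constant on any interval.
\item[$\pmb{(\eta)}$] $\eta_h\colon K_h\to\R$ is Lipschitz continuous and strictly convex.
\end{itemize}
Assumptions (f.1) and $(\eta)$ are in force throughout, and (f.2) is in force whenever there is a junction. On the line, $f(0)=f(b)=0$ can always be achieved by adding a constant to $f$ and passing to a moving frame.

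A \emph{weak solution} is a family of measurable functions $\rho_h$ with values in $K_h$ such that
\[
\sum_h\Big(\int_0^\infty\!\!\int_{\Omega_h}\rho_h\,\partial_t\phi_h+f_h(\rho_h)\,\partial_x\phi_h\dd x\dd t+\int_{\Omega_h}\rho_{0,h}\,\phi_h(0,x)\dd x\Big)=0
\]
for all $\phi_h\in C_c^1(\R^2)$ which agree at $x=0$. Thus the junction is only required to conserve mass. We always take the representative that is weakly continuous in time.

\begin{definition}\label{def:rate}
Let $\rho$ be a weak solution and $\tau\ge0$. A \emph{competitor at time $\tau$} is a weak solution $w$ on some interval $[\tau,T]$ with $w(\tau)=\rho(\tau)$ and $w_h-\rho_h\in L^\infty(\tau,T;L^1(\Omega_h))$. It \emph{beats} $\rho$ if
\[
\limsup_{t\downarrow\tau}\frac{\Delta(t)}{t-\tau}<0,\qquad\text{where}\quad
\Delta(t)=\sum_h\int_{\Omega_h}\eta_h(w_h(t,x))-\eta_h(\rho_h(t,x))\dd x .
\]
We call $\rho$ \emph{entropy rate admissible} if it is not beaten at any time $\tau\ge0$.
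\end{definition}

If the total entropies of $\rho$ and $w$ have finite right derivatives at $\tau$, this is Dafermos' comparison. The definition does not presuppose such derivatives. As in \cite{Da73}, competitors need not satisfy an entropy inequality.

To state the coupling condition, let $\hat\rho_h(M)$ be the minimizer of $\eta_h(k)-Mk$ on $K_h$, which is non-decreasing in $M\in\R$. Let $\mathcal F_h(u,v)$ be the Godunov flux, equal to $\min_{[u,v]}f_h$ if $u\le v$ and to $\max_{[v,u]}f_h$ if $u\ge v$.

\begin{definition}\label{def:coupling}
States $r_h\in K_h$ satisfy the \emph{coupling condition} if $\sum_if_i(r_i)=\sum_jf_j(r_j)$ and there is one number $M\in\R$ such that, on all incoming roads $i$ and outgoing roads $j$,
\[
f_i(r_i)=\mathcal F_i(r_i,\hat\rho_i(M)),\qquad f_j(r_j)=\mathcal F_j(\hat\rho_j(M),r_j).
\]
\end{definition}
For concave fluxes these are the fixed points of the Riemann solver in \cite{Ho}. Our main result is the following.

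\begin{theorem}\label{thm:main}
Let $\rho$ be an entropy rate admissible weak solution.
\begin{enumerate}[label=(\roman*)]
\item On the line, $\rho$ is the Kru\v{z}kov entropy solution.
\item At a junction, $\rho$ is a Kru\v{z}kov entropy solution on every road, and for a.e.\ $t>0$ its traces at $x=0$ satisfy the coupling condition.
\end{enumerate}
In both cases there is at most one such solution for given initial data.
\end{theorem}

So the criterion never selects a wrong solution, whatever the flux and the entropy. The next two theorems determine when it selects one at all.

\begin{theorem}\label{thm:line}
Consider the line. Assume that $f$ is concave, or that $f,\eta\in C^2(K)$ with $\eta''>0$. An entropy rate admissible solution exists for all initial data if and only if
\begin{equation}\label{eq:planar}
f(k)=c\,\eta(k)+c_1k+c_0\quad\text{on }K\text{ for some constants }c,c_1,c_0 .
\end{equation}
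In this case a weak solution is entropy rate admissible if and only if it is the Kru\v{z}kov solution.
\end{theorem}

\begin{theorem}\label{thm:junction}
Consider a junction with strictly concave fluxes $f_h\in C^1(K_h)$. Assume that $\eta_h$ is minimal at the point $\sigma_h$ where $f_h$ is maximal. An entropy rate admissible solution exists for all integrable initial data if and only if $n=m=1$ and $\eta_h=-c_hf_h+\mathrm{const}$ with $c_h>0$.
\end{theorem}

The condition on $\sigma_h$ is the normalization of the maximization problem in \cite{Ho}, and $\eta_h=-f_h$ is one of the two examples discussed there. Condition \eqref{eq:planar} holds for Burgers' equation with the quadratic entropy. When it fails, some admissible shock is beaten by a solution that is not self-similar. The equivalence known for piecewise smooth solutions then breaks down, already in $BV$ (Section \ref{sec:ex}). A restricted comparison that characterizes entropy solutions for all $f$ and $\eta$ is given in Proposition \ref{prop:cut}.

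As in \cite{DOW,BR}, we work with the Hamilton--Jacobi equation for the potential of $\rho$. If the potential is not a viscosity solution, it breaks through an affine solution at a positive rate. Cutting off the excess lowers the entropy, by Jensen's inequality. The difficulty is that the gain must be of order $t-\tau$ at \emph{every} time $t$ close to $\tau$, although nothing is known about the oscillations of $\rho$. We show that a smaller gain would require entropy to disappear faster than a first application of the criterion permits.

\subsection{Outline of the paper}
Section 2 introduces potentials. Theorem \ref{thm:main} is proved on the roads in Section 3 and at the junction in Section 4. Section 5 contains the proofs of Theorems \ref{thm:line} and \ref{thm:junction}. Examples follow in Section 6 and open questions in Section 7.

\section{Weak Solutions and Their Potentials}

\subsection{Introductory remarks}
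We omit the index $h$ when a single road is considered. Let $L$ and $\Lambda$ be Lipschitz constants of $f$ and $\eta$. We write $\eta'(k)$ for a fixed subgradient with $|\eta'(k)|\le\Lambda$, and
\[
\eta(u\,|\,k)=\eta(u)-\eta(k)-\eta'(k)(u-k),\qquad \eta[u,k]=\frac{\eta(k)-\eta(u)}{k-u}.
\]

\subsubsection*{Potentials}
A \emph{potential} is a Lipschitz function $V$ with $V_x\in K$ and
\begin{equation}\label{eq:HJ}
V_t+f(V_x)=0
\end{equation}
almost everywhere. Weak solutions on a road are exactly the derivatives $\rho=V_x$ of potentials, and $\rho(t)=V_x(t,\cdot)$ for every $t$. Mass is conserved at the junction if and only if $\sum_iV_i(t,0)-\sum_jV_j(t,0)$ is constant. The constant state $k$ has the potential
\[
\ell_k(t,x)=kx-f(k)t .
\]
The minimum and the maximum of two potentials are potentials, because the gradients of two Lipschitz functions agree a.e.\ where the functions agree. The potential $W$ of a competitor is normalized by $W(\tau)=V(\tau)$.

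\subsubsection*{Viscosity solutions}
For Lipschitz data on $\R$, the derivative of the viscosity solution of \eqref{eq:HJ} is the Kru\v{z}kov solution of \eqref{eq:law}, see \cite{CFN,KR}. Both are unique in every triangle of determinacy \cite{CL,Kr}. Hence, on any road, $\rho$ is an entropy solution attaining its initial data strongly if and only if $V$ is a viscosity solution. We also use the comparison principle for Lipschitz viscosity sub- and supersolutions \cite{CL}.

\subsubsection*{Traces}
Under (f.2), an entropy solution on a half-line has a strong trace $r(t)$: one has $\rho(\cdot,x)\to r$ in $L^1_{\rm loc}$ as $x\to0$, outside a null set of $x$. See \cite{Pa07} and also \cite{Va,KV}.

\subsection{Red lights}
Different solutions can be glued together after stopping the flow at a point. Fix $\tau\geq 0$ and $y\in\overline\Omega$. For a potential $V$ and $t\ge\tau$ let
\[
T_yV(t,x)=\operatorname{median}\{V(t,x),\ V(\tau,y),\ V(\tau,y)+b(x-y)\}.
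\]

\begin{lemma}\label{lem:red}
$T_yV$ is a potential which agrees with $V$ at time $\tau$. It is constant in time at $y$, and at every point where $V$ is constant in time. Moreover,
\[
\|\partial_xT_yV(t)-\partial_xV(t)\|_{L^1(\Omega)}\le2|V(t,y)-V(\tau,y)|\le2\|f\|_\infty(t-\tau).
\]
\end{lemma}
\begin{proof}
By (f.1), the last two entries of the median are $\ell_0$ and $\ell_b$ up to constants, and $V(\tau,\cdot)$ lies between them. This gives all assertions except the estimate. Normalize $y=0$ and $V(\tau,0)=0$, and let $d=V(t,0)$. If $d\ge0$, then $V-T_0V$ equals $(V-bx)_+$ for $x>0$ and $V_+$ for $x<0$. Both functions are monotone in $x$ with values in $[0,d]$. The case $d\le0$ is symmetric.
\end{proof}

\section{The Criterion on the Roads}

For an interval $J\Subset\Omega$ let $H_J(t)=\int_J\eta(\rho(t,x))\dd x$. This function is lower semicontinuous, since $\eta$ is convex and $\rho$ is weakly continuous.

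\subsection{A one-sided bound for the local entropy}

\begin{lemma}\label{lem:growth}
Let $\rho$ be entropy rate admissible. There is a constant $C_0$ such that, on every road,
\begin{equation}\label{eq:growth}
H_J(t)-H_J(t')\le C_0(t-t')\qquad\text{for all }J\Subset\Omega\text{ and }0\le t'\le t.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\tau\ge0$ and $J=(y_1,y_2)$. Let $U$ be the viscosity solution on $\R$ whose datum at time $\tau$ is an extension of $V(\tau,\cdot)$ with slopes in $K$. The entropy inequality for $U_x$ gives
\[
\int_J\eta(U_x(t,x))\dd x\le H_J(\tau)+C(t-\tau).
\]
If there is a junction, replace $V_h$ by $\tilde V_h=T_0V_h$ on all roads. On the line put $\tilde V=V$. On the road containing $J$ define
\[
W=T_{y_1}\tilde V\ \text{ for }x\le y_1,\qquad W=T_{y_2}T_{y_1}U\ \text{ on }J,\qquad W=T_{y_2}\tilde V\ \text{ for }x\ge y_2,
\]
and on the other roads let $W_h=\tilde V_h$. By Lemma \ref{lem:red}, the pieces match at $y_1$ and $y_2$, and no mass passes the junction. So this is a competitor, and
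\[
\Delta(t)\le H_J(\tau)-H_J(t)+C_0(t-\tau),
\]
where $C_0$ depends only on the fluxes and entropies. Since it does not beat $\rho$,
\[
\liminf_{t\downarrow\tau}\frac{H_J(t)-H_J(\tau)}{t-\tau}\le C_0\qquad\text{for every }\tau\ge0 .
\]
For $C>C_0$, the set of $\tau\in[t',t]$ with $H_J(\tau)\le H_J(t')+C(\tau-t')$ is non-empty, and it is closed by lower semicontinuity. By the last inequality its maximum is $t$.
\end{proof}

\subsection{Cuts}
Let $J'\subset\Omega$ be a compact interval and $\ell=\ell_k+\text{const}$ with $k\in K$. Suppose that $V(\tau,\cdot)\le\ell(\tau,\cdot)$ on $J'$, with strict inequality at the endpoints. For a short time, setting $W=\min\{V,\ell\}$ on $J'$ and $W=V$ elsewhere defines a competitor. We call it a \emph{cut}. The same name is used for the construction with reversed inequalities and a maximum.

\begin{lemma}\label{lem:select}
Suppose that the potential $V$ is not a viscosity subsolution in $(0,\infty)\times\Omega$. Then there are $\delta>0$, an interval $J\Subset\Omega$ and a set $E\subset(0,\infty)$ of positive measure with the following property. For each $\tau\in E$ there are a compact interval $J'\subset\overline J$ and $\ell=\ell_k+\mathrm{const}$ such that $Z=V-\ell$ satisfies
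\begin{equation}\label{eq:break}
Z(\tau,\cdot)\le0\text{ on }J',\qquad Z(\tau,\cdot)<0\text{ on }\partial J',\qquad \max_{J'}Z(\tau+s,\cdot)\ge\delta s
\end{equation}
for all small $s>0$.
\end{lemma}
\begin{proof}
After a translation of $t$, $x$ and $V$, the subsolution property fails at the interior point $(0,0)$:
\[
V(0,0)=0,\qquad V(t,x)\le pt+\xi x+o(|t|+|x|),\qquad p+f(\xi)=3\delta>0 .
\]

\step1 We have $0<\xi<b$. Indeed, $\xi\in K$ because $V_x\in K$. By (f.1), $V_t\le LV_x$ and $V_t\le L(b-V_x)$ almost everywhere. Hence $V(-s,Ls)\ge0$ and $V(-s,-Ls)\ge-Lbs$ for $s>0$. It follows that $p\le L\min\{\xi,b-\xi\}$, which excludes $\xi=0$ and $\xi=b$.

\step2 Fix $\epsilon>0$ with $\xi\pm\epsilon\in K$ and $4L\epsilon<\delta$. Put
\[
\bar f=\frac{f(\xi+\epsilon)+f(\xi-\epsilon)}2,\qquad\lambda=\frac{f(\xi+\epsilon)-f(\xi-\epsilon)}{2\epsilon},\qquad
Z^y=V-\xi x+\bar ft-\epsilon|x-y-\lambda t| .
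\]
Then $|\bar f-f(\xi)|\le L\epsilon$ and $|\lambda|\le L$. To the right and to the left of the line $x=y+\lambda t$, the function $Z^y$ equals $V-\ell_{\xi+\epsilon}$ and $V-\ell_{\xi-\epsilon}$ respectively, up to constants. For small $a>0$,
\[
Z^0(t,x)\le-2\delta|t|-\tfrac\epsilon2|x|\qquad\text{on }[-a,0]\times[-a,a].
\]
Let $J=(-a,a)$ and $\omega(t)=\max_{\overline J}Z^y(t,\cdot)$. Since $Z^0(0,0)=0$, there is $a_1\in(0,a)$ with $La_1<a$ such that, for $y=0$,
\[
\omega(0)-\omega(-a_1)>\delta a_1,\qquad Z^y(t,\pm a)<\omega(t)\quad\text{for }-a_1\le t\le0 .
\]
These inequalities persist for small $|y|$. By Fubini's theorem we can choose such a $y$, with $|y|+La_1<a$, for which $V$ is differentiable and satisfies \eqref{eq:HJ} at $(t,y+\lambda t)$ for a.e.\ $t\in(-a_1,0)$.

Let $\omega_+(t)$ and $\omega_-(t)$ be the maxima of $Z^y(t,\cdot)$ over $[y+\lambda t,a]$ and $[-a,y+\lambda t]$. The functions $\omega,\omega_\pm$ are Lipschitz. Let $E$ be the set of $\tau\in(-a_1,0)$ at which they are differentiable, $\omega'(\tau)>\delta$, and $V$ is differentiable and satisfies \eqref{eq:HJ} at $(\tau,x_*)$, where $x_*=y+\lambda\tau$. This set has positive measure.

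\step3 Let $\tau\in E$. We claim that $Z^y(\tau,x_*)<\omega(\tau)$. Otherwise $x_*$ is an interior maximum point of $Z^y(\tau,\cdot)$, so $|V_x-\xi|\le\epsilon$ at $(\tau,x_*)$. Also $t\mapsto Z^y(t,y+\lambda t)$ touches $\omega$ from below at $\tau$. This gives the contradiction
\[
\omega'(\tau)=\bar f-f(V_x)+\lambda(V_x-\xi)\le3L\epsilon<\delta .
\]
One of the functions $\omega_\pm$, say $\omega_+$, touches $\omega$ from below at $\tau$, and so $\omega_+'(\tau)>\delta$. Take $J'=[x_*+\epsilon',a]$ with $\epsilon'>0$ so small that $Z^y(\tau,\cdot)<\omega(\tau)$ on $[x_*,x_*+\epsilon']$. For small $s$ the maximum $\omega_+(\tau+s)$ is attained in $J'$. Hence $Z=Z^y-\omega(\tau)$ satisfies \eqref{eq:break}, with $k=\xi+\epsilon$.
\end{proof}

\begin{proposition}\label{prop:cut}
A weak solution on a road is an entropy solution if and only if it satisfies \eqref{eq:growth} for some $C_0$ and is not beaten by any cut.
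\end{proposition}
\begin{proof}
For an entropy solution, \eqref{eq:growth} follows from the entropy inequality, and every cut coincides with $V$ by the comparison principle.

Conversely, assume \eqref{eq:growth} and suppose that $V$ is not a viscosity solution. The substitution $V\to bx-V$, $f\to-f(b-\cdot)$, $\eta\to\eta(b-\cdot)$ exchanges sub- and supersolutions. So we may assume that Lemma \ref{lem:select} applies. The function $H_J(t)-C_0t$ is monotone. Hence we can choose $\tau\in E$ at which $H_J$ has a finite derivative.

\step1 Consider the cut given by \eqref{eq:break} and let $z=Z_+$ on $J'$. Then $\int_{\{z>0\}}(\rho-k)\dd x=\int_{J'}z_x\dd x=0$ at each time close to $\tau$. Therefore
\[
-\Delta(\tau+s)=G(s):=\int_{\{z(\tau+s,\cdot)>0\}}\eta(\rho(\tau+s,x)\,|\,k)\dd x\ge0 .
\]
We must show that $\liminf_{s\downarrow0}G(s)/s>0$. Suppose instead that $G(s)=o(s)$ along a sequence $s\downarrow0$, to which we restrict from now on. By strict convexity, for each $\alpha>0$ there is $C_\alpha$ with
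\begin{equation}\label{eq:strict}
|u-k|\le\alpha+C_\alpha\,\eta(u\,|\,k)\qquad\text{for all }u\in K .
\end{equation}

\step2 We show that the excess is wide. Put $t=\tau+s$ and let $x_s$ be a maximum point of $z(t,\cdot)$. Fix a large number $R$ and let $I=(x_s,x_s+Rs)$. The points $x_s$ stay away from $\partial J'$, so $I\subset J'$ for small $s$. By \eqref{eq:strict},
\[
\int_I|z_x(t,x)|\dd x\le\alpha Rs+C_\alpha G(s)\qquad\text{for every }\alpha>0 .
\]
Thus the left side is $o(s)$. As $z(t,x_s)\ge\delta s$, we obtain for small $s$
\begin{equation}\label{eq:wide}
Z(t,\cdot)\ge\tfrac12\delta s\ \text{ on }I,\qquad\int_I\eta(\rho(t,x)\,|\,k)\dd x\le G(s)=o(s).
\end{equation}

\step3 We show that $I$ contained much more entropy at an earlier time. We have $Z(\tau,\cdot)\le0$ and $|Z_t|=|f(\rho)-f(k)|\le L|\rho-k|$. So \eqref{eq:wide} yields
\[
L\int_\tau^t\!\int_I|\rho-k|\dd x\dd t'\ge\tfrac12\delta Rs^2 .
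\]
Hence $\int_I|\rho(t')-k|\dd x\ge\delta Rs/(2L)$ for some $t'\in(\tau,t)$. With $\alpha=\delta/(4L)$ in \eqref{eq:strict} we get
\[
\int_I\eta(\rho(t',x)\,|\,k)\dd x\ge\kappa Rs,\qquad\kappa=\alpha/C_\alpha>0,
\]
and $\kappa$ does not depend on $R$. By conservation of mass, $|\int_I\rho(t')-\rho(t)\dd x|\le2\|f\|_\infty s$. Together with \eqref{eq:wide} this gives
\[
H_I(t')-H_I(t)\ge\big(\kappa R-2\Lambda\|f\|_\infty\big)s-o(s).
\]

\step4 Apply \eqref{eq:growth} to the two components of $J\setminus I$. Since $H_J$ is differentiable at $\tau$,
\[
H_I(t')-H_I(t)\le H_J(t')-H_J(t)+2C_0s\le\big(|H_J'(\tau)|+2C_0\big)s+o(s).
\]
For large $R$ this contradicts Step 3. So the cut beats $\rho$.
\end{proof}

By Lemma \ref{lem:growth} and Proposition \ref{prop:cut}, an entropy rate admissible solution is an entropy solution on every road. This proves Theorem \ref{thm:main} on the line.

\section{The Criterion at the Junction}\label{sec:junction}

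In this section we reflect the incoming roads, so that every road is $(0,\infty)$. The fluxes become $F_i=-f_i$ and $F_j=f_j$. The functions $\ell_k$ and the Godunov fluxes $\mathcal F_h$ now refer to $F_h$. Mass is conserved if $\sum_hV_h(t,0)$ is constant, and the coupling condition reads
\begin{equation}\label{eq:C}
\sum_hF_h(r_h)=0,\qquad F_h(r_h)=\mathcal F_h(\hat\rho_h(M),r_h)\quad\text{for all }h .
\end{equation}

\subsection{Behaviour near the vertex}
The first lemma follows from the blow-up argument of Vasseur \cite{Va}.

\begin{lemma}\label{lem:blow}
Let $\rho=V_x$ be an entropy solution on $(0,\infty)$ with trace $r$. For a.e.\ $\tau>0$,
\begin{equation}\label{eq:expand}
V(\tau+s,x)=V(\tau,0)+\ell_{r(\tau)}(s,x)+o(|s|+x).
\end{equation}
\end{lemma}
\begin{proof}
Let $\nu\ge0$ be the dissipation measure of the entropy $\rho^2/2$ in $\{x>0\}$. It is finite on bounded sets. For $S\in C^2(K)$ and $Q'=S'F'$, the functions $\|S''\|_\infty\rho^2/2\pm S$ are convex. Hence $|\partial_tS(\rho)+\partial_xQ(\rho)|\le\|S''\|_\infty\nu$.

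As $a\downarrow0$, the measures $A\mapsto\nu(A\times(0,a))$ decrease to zero, and so do their Lebesgue densities a.e. Thus a.e.\ $\tau$ is a Lebesgue point of $r$ and satisfies $\nu((\tau-\epsilon,\tau+\epsilon)\times(0,\epsilon))=o(\epsilon)$.

Fix such a $\tau$ and put $\bar r=r(\tau)$ and $\rho^\epsilon(s,x)=\rho(\tau+\epsilon s,\epsilon x)$. By Green's formula, for all $\phi\in C_c^1(\R^2)$,
\[
\iint_{x>0}(S(\rho^\epsilon)-S(\bar r))\,\phi_s+(Q(\rho^\epsilon)-Q(\bar r))\,\phi_x\dd x\dd s\to0 .
\]
Let $g(s,x,\xi)$ be a weak-$*$ limit point of $\mathbf 1_{\xi<\rho^\epsilon}-\mathbf 1_{\xi<\bar r}$, extended by zero to $x<0$. Since $S$ is arbitrary, $g_s+F'(\xi)g_x=0$ in $\R^2$ for a.e.\ $\xi$. Hence $g=0$ for a.e.\ $\xi$ with $F'(\xi)\ne0$. By (f.2), these $\xi$ have positive measure in every interval. The function $g+\mathbf 1_{\xi<\bar r}$ is non-increasing in $\xi$ with values in $[0,1]$, so $g=0$.

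It follows that $\rho^\epsilon\rightharpoonup\bar r$ and $F(\rho^\epsilon)\rightharpoonup F(\bar r)$. The rescaled potentials are uniformly Lipschitz, so they converge locally uniformly to $\ell_{\bar r}$.
\end{proof}

Next we compute the entropy cost of changing the flux into one road.

\begin{lemma}\label{lem:cost}
Assume \eqref{eq:expand} and write $r=r(\tau)$. Let $k\in K$ satisfy $(k-r)(F(k)-F(r))>0$. For a short time there is a potential $W$ which agrees with $V$ at time $\tau$ and for large $x$, such that $W(\tau+s,0)=V(\tau,0)-F(k)s$ and
\[
\int_0^\infty\big(\eta(W_x)-\eta(\rho)\big)(\tau+s,x)\dd x\le(F(k)-F(r))\,\eta[r,k]\,s+o(s).
\]
\end{lemma}
\begin{proof}
Normalize $\tau=0$ and $V(0,0)=0$. Let $k>r$; for $k<r$ replace the minimum below by a maximum. With $\lambda=(F(k)-F(r))/(k-r)>0$ we have
\[
\ell_k-V=(k-r)(x-\lambda s)+o(s+x).
\]
For small $x_1>0$ and small $s$, let $W=\min\{V,\ell_k\}$ on $[0,x_1]$ and $W=V$ beyond $x_1$. This is a potential with the required values at $s=0$ and at $x=0$. The set where $W(s,\cdot)\ne V(s,\cdot)$ differs from $(0,\lambda s)$ by a set of measure $o(s)$. By convexity and \eqref{eq:expand},
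\[
\int_0^{\lambda s}\eta(\rho)\dd x\ge\lambda s\,\eta(r)+\eta'(r)\int_0^{\lambda s}(\rho-r)\dd x=\lambda s\,\eta(r)+o(s).
\]
So the entropy changes by at most $\lambda s(\eta(k)-\eta(r))+o(s)$.
\end{proof}

\subsection{Derivation of the coupling condition}
Given states $r_h$, put $\gamma_h=F_h(r_h)$ and
\begin{align*}
k_h^+&=\inf\{k>r_h\,|\,F_h(k)>\gamma_h\},& M_h^+&=\lim_{k\downarrow k_h^+}\eta_h[r_h,k],\\
k_h^-&=\sup\{k<r_h\,|\,F_h(k)<\gamma_h\},& M_h^-&=\lim_{k\uparrow k_h^-}\eta_h[r_h,k].
\end{align*}
If the first set is empty, let $k_h^+=b_h$ and $M_h^+=+\infty$. If the second is empty, let $k_h^-=0$ and $M_h^-=-\infty$. Thus $M_h^+$ is the entropy cost per unit mass of sending more into road $h$, and $M_h^-$ is the saving per unit mass of sending less.

\begin{proposition}\label{prop:marginal}
For a.e.\ $\tau>0$ the traces of an entropy rate admissible solution satisfy
\begin{equation}\label{eq:marginal}
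\max_hM_h^-\le\min_hM_h^+ ,
\end{equation}
and they satisfy the coupling condition \eqref{eq:C}.
\end{proposition}
\begin{proof}
Let $\tau$ be such that \eqref{eq:expand} holds on all roads. Since $\sum_hV_h(t,0)$ is constant, $\sum_h\gamma_h=0$.

\step1 Suppose that $M_h^+$ is finite. For small $d>0$, the least $k>r_h$ with $F_h(k)=\gamma_h+d$ exists, and it tends to $k_h^+$ as $d\downarrow0$. By Lemma \ref{lem:cost}, the flux into road $h$ can be made exactly $\gamma_h+d$, with the entropy changing at a rate of at most $M_h^+d+o(d)$. Likewise, if $M_h^-$ is finite, the flux can be made $\gamma_h-d$ at a rate of at most $-M_h^-d+o(d)$.

By (f.1), $M_h^-$ is finite if $\gamma_h>0$, and $M_h^+$ is finite if $\gamma_h<0$. So a non-zero flux can always be moved towards zero. If $\gamma_h=0$, then $T_0V_h$ has flux exactly zero and changes the entropy by $o(s)$, by Lemma \ref{lem:red} and \eqref{eq:expand}.

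\step2 By convexity, $M_h^-\le M_h^+$ for every $h$. Suppose that $M_h^+<M_l^-$ for two roads $h\ne l$. Then both numbers are finite. For small $\epsilon>0$, Step 1 allows us to prescribe the vector of fluxes
\[
(1-\epsilon^2)\gamma+\epsilon(e_h-e_l),
\]
where $e_h,e_l$ are unit vectors. Its components sum to zero, so we obtain a competitor. It satisfies
\[
\limsup_{s\downarrow0}\Delta(\tau+s)/s\le\epsilon(M_h^+-M_l^-)+o(\epsilon),
\]
which is negative for small $\epsilon$. This contradiction proves \eqref{eq:marginal}.

\step3 Choose $M\in\R$ with $M_h^-\le M\le M_h^+$ for all $h$. For $k\in K_h$ with $k>k_h^+$, strict convexity gives $\eta_h[k_h^+,k]>M_h^+\ge M$. Hence $\hat\rho_h(M)\le k_h^+$, and similarly $\hat\rho_h(M)\ge k_h^-$. We have $F_h\le\gamma_h$ on $[r_h,k_h^+]$ and $F_h\ge\gamma_h$ on $[k_h^-,r_h]$. Therefore $\mathcal F_h(\hat\rho_h(M),r_h)=\gamma_h$.
\end{proof}

\subsection{Uniqueness}
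The remaining argument is that of \cite{ACD,Ho}, and it does not need concavity.

\begin{proposition}\label{prop:unique}
On any time interval $[0,T]$ there is at most one weak solution with given initial data which is an entropy solution on the roads and whose traces satisfy \eqref{eq:C} for a.e.\ $t$.
\end{proposition}
\begin{proof}
Let $r^1,r^2$ satisfy \eqref{eq:C} with $M^1\ge M^2$. The Godunov flux is non-decreasing in its first argument and non-increasing in its second. So $r_h^1<r_h^2$ implies $F_h(r_h^1)\ge F_h(r_h^2)$. Consequently,
\[
\sum_h\sgn(r_h^1-r_h^2)\big(F_h(r_h^1)-F_h(r_h^2)\big)\le\sum_h\big(F_h(r_h^1)-F_h(r_h^2)\big)=0 .
\]
The left side is symmetric in $r^1,r^2$, so it is non-positive for $M^1\le M^2$ as well. It is the boundary term in Kru\v{z}kov's inequality for two solutions $\rho^1,\rho^2$. Hence $\sum_h\int_0^{R-Lt}|\rho_h^1-\rho_h^2|\dd x$ is non-increasing in $t$ for every $R$, where $L$ is a common Lipschitz constant of the fluxes.
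\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Existence of Entropy Rate Admissible Solutions}

We return to the original orientation of the roads.

\subsection{Beating a shock}
We replace a shock by a wedge in which two other states alternate. Laminates of this kind are a standard tool for differential inclusions \cite{DM}. For a pair of states $u=(u_-,u_+)$, let $f^u$ and $\eta^u$ be the affine functions that interpolate $f$ and $\eta$ at $u_-$ and $u_+$.

\begin{lemma}\label{lem:wedge}
Let $u_-<u_+$ and $k_-<k_+$ be states in $K$, and let $p\in(u_-,u_+)\cap(k_-,k_+)$ satisfy
\begin{equation}\label{eq:below}
f^k(p)<f^u(p),\qquad\eta^k(p)<\eta^u(p).
\end{equation}
Put $V^0=\max\{\ell_{u_-},\ell_{u_+}\}$. Suppose that for some $\tau\geq0$ and $x_0\in\Omega$ the potential of $\rho$ satisfies
\begin{equation}\label{eq:shock}
V(\tau+t,x_0+x)=V(\tau,x_0)+V^0(t,x)+o(t+|x|),\qquad t\ge0 .
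\end{equation}
Then $\rho$ is beaten at time $\tau$.
\end{lemma}
\begin{proof}
Normalize $\tau=x_0=V(0,0)=0$.

\step1 Let $A=px-f^k(p)t$. Then
\[
A-V^0=\min\{(p-u_-)(x-\alpha t),\ (u_+-p)(\beta t-x)\},
\]
where
\[
\alpha=\frac{f^k(p)-f(u_-)}{p-u_-},\qquad\beta=\frac{f(u_+)-f^k(p)}{u_+-p}.
\]
By the first inequality in \eqref{eq:below}, the slope of $f^u$ lies strictly between $\alpha$ and $\beta$, with $\alpha<\beta$. Since $A=V^0$ at $x=\alpha t$ and $x=\beta t$, the mean of $V^0_x$ over $(\alpha t,\beta t)$ is $p$. Convexity and \eqref{eq:shock}, applied on each side of the jump of $V^0_x$, give
\begin{equation}\label{eq:old}
\int_{\alpha t}^{\beta t}\eta(\rho)\dd x\ge\int_{\alpha t}^{\beta t}\eta(V^0_x)\dd x-o(t)=(\beta-\alpha)\,t\,\eta^u(p)-o(t).
\end{equation}

\step2 We approximate $A$ by a potential. Let $\theta\in(1,2)$ and let $\lambda$ be the slope of $f^k$. Split each interval $[\theta^l,\theta^{l+1})$, $l\in\mathbb Z$, into two subintervals. Let $g=k_-$ on the first and $g=k_+$ on the second, in such proportions that the mean of $g$ is $p$. Extend $g$ as an even function and set
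\[
B(t,x)=A(t,x)+\int_0^{x-\lambda t}(g(y)-p)\dd y .
\]
Then $B_x=g(x-\lambda t)$ and $B_t=-f^k(B_x)=-f(B_x)$, so $B$ is a potential. Moreover, $|B-A|\le b(\theta-1)|x-\lambda t|$. Since $\eta(B_x)=\eta^k(B_x)$ and $\eta^k$ is affine,
\begin{equation}\label{eq:new}
\int_{\alpha t}^{\beta t}\eta(B_x)\dd x\le(\beta-\alpha)\,t\,\eta^k(p)+C(\theta-1)t,
\end{equation}
where $C$ denotes constants independent of $\theta$.

\step3 The difference of $B-V$ and $A-V^0$ is at most $(C(\theta-1)+o(1))(t+|x|)$ in absolute value. Take $\theta$ close to $1$ and $x_1>0$ small. Then $B(0,x)<V(0,x)$ for $0<|x|\le x_1$. So, for a short time, $W=\max\{V,B\}$ on $[-x_1,x_1]$ and $W=V$ elsewhere defines a competitor. The set where $W(t,\cdot)\ne V(t,\cdot)$ differs from $(\alpha t,\beta t)$ by a set of measure at most $C(\theta-1)t+o(t)$. From \eqref{eq:old} and \eqref{eq:new},
\begin{equation}\label{eq:gain}
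\limsup_{t\downarrow0}\frac{\Delta(t)}t\le-(\beta-\alpha)\big(\eta^u(p)-\eta^k(p)\big)+C(\theta-1).
\end{equation}
This is negative for $\theta$ close to $1$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $k_1<k_2<k_3<k_4$ be such that the points $(k_l,f(k_l),\eta(k_l))\in\R^3$ are not coplanar. Then \eqref{eq:below} holds for some $p\in(k_2,k_3)$, where $u$ is one of the pairs $(k_1,k_3)$, $(k_2,k_4)$ and $k$ is the other.
\end{lemma}
\begin{proof}
By strict convexity, the two chords of $\eta$ cross transversally at a point $p_0\in(k_2,k_3)$. The two chords of $f$ differ at $p_0$, since otherwise the corresponding segments in $\R^3$ would meet. Let $u$ be the pair whose chord of $f$ is higher at $p_0$. Then move $p$ slightly from $p_0$ to the side on which $\eta^k<\eta^u$.
\end{proof}

\subsection{The line}
\begin{proof}[Proof of Theorem \ref{thm:line}]~

\step1 Suppose that \eqref{eq:planar} fails. We claim that, after a reflection of $x$ if necessary, there is an interval $K'\subset K$ on which $f$ is concave and \eqref{eq:planar} still fails. For concave $f$ take $K'=K$. In the $C^2$ case the continuous function $f''/\eta''$ is not constant, so it is non-zero and non-constant on some interval $K'$.

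The functions $1,k,f(k),\eta(k)$ are linearly independent on $K'$. Hence Lemma \ref{lem:four} applies to some four states in $K'$ and gives a pair $u_-<u_+$. As $f$ is concave between these states, $V^0_x$ is the Kru\v{z}kov solution of their Riemann problem. It is beaten at time $0$ by Lemma \ref{lem:wedge}. By Theorem \ref{thm:main}, no other solution with these data is entropy rate admissible.

\step2 Suppose that \eqref{eq:planar} holds. If $c=0$, the equation is linear and weak solutions are unique. Otherwise, after a reflection, $f$ is concave and $\eta=-\kappa f+\text{affine}$ with $\kappa>0$. The argument for this case is close to Brenier's treatment of Burgers' equation \cite{Br}.

Let $V$ be the viscosity solution and $W$ the potential of a competitor at time $\tau$. By Jensen's inequality, the mollifications of $W$ are classical supersolutions. Hence $W$ is a viscosity supersolution, and $W\ge V$. The affine part of $\eta$ does not contribute to $\Delta$, by conservation of mass. Therefore
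\begin{equation}\label{eq:identity}
\int_\tau^t\Delta(s)\dd s=\kappa\int_\R\int_\tau^tf(\rho)-f(w)\dd s\dd x=\kappa\int_\R(W-V)(t,x)\dd x\ge0 .
\end{equation}
So $\Delta$ cannot be negative on a right neighbourhood of $\tau$, and the Kru\v{z}kov solution is entropy rate admissible. By Theorem \ref{thm:main} it is the only such solution.
\end{proof}

\subsection{The junction}
\begin{proof}[Proof of Theorem \ref{thm:junction}]~

\step1 Assume that admissible solutions exist for all integrable data. Lemma \ref{lem:wedge} is local, and entropy solutions are locally unique. So Step 1 of the previous proof can be carried out in the interior of each road, with truncated Riemann data. It gives $\eta_h=-c_hf_h+\text{affine}$ with $c_h>0$. Since $f_h'$ and $\eta_h'$ both vanish at $\sigma_h$, the affine part is constant.

\step2 We exclude $n\ge2$. The case $m\ge2$ follows by the symmetry $x\to-x$, $\rho_h\to b_h-\rho_h$. Number the incoming roads so that $\eta_1'(b_1)\ge\eta_2'(b_2)$.

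Choose $r_2\in(\sigma_2,b_2)$ close to $b_2$ and put $M=\eta_2'(r_2)>0$. Then $\hat\rho_2(M)=r_2$, $\hat\rho_1(M)\in(\sigma_1,b_1)$, and $\hat\rho_h(M)\ge\sigma_h$ for all $h$. Choose $r_1\in(0,\sigma_1)$ small, with $f_1(r_1)\le f_1(\hat\rho_1(M))$. On one outgoing road choose $r_j>\sigma_j$ with $f_j(r_j)=f_1(r_1)+f_2(r_2)$. Let all other incoming roads be empty and all other outgoing roads be at maximal density. These states satisfy Definition \ref{def:coupling}.

Take the initial data $r_h$ for $|x|<1$ and $0$ for $|x|>1$. By Theorem \ref{thm:main} and Proposition \ref{prop:unique}, an admissible solution has the traces $r_h$ for small times. In the notation of Section \ref{sec:junction}, $k_1^+$ is the congested state with $f_1(k_1^+)=f_1(r_1)$, and $k_2^-=r_2$. Hence
\[
M_1^+=\eta_1[r_1,k_1^+]=0<M=M_2^- ,
\]
which contradicts \eqref{eq:marginal}.

\step3 Conversely, let $n=m=1$ and $\eta_h=-c_hf_h+\text{const}$. By the existence theorem of \cite{Ho}, for integrable data there is a weak solution $\rho$ which is an entropy solution on both roads and satisfies the coupling condition. Let $V$ be its potential and $W$ that of a competitor at time $\tau$, both taken continuous across $x=0$. The computation \eqref{eq:identity} applies on each road, so it suffices to show that $W\ge V$.

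Put $D(t)=\max_{\tau\le s\le t}(V-W)(s,0)\ge0$. On each road $V$ is a viscosity solution and $W$ is a supersolution. So $(V-W)(t,\cdot)\le D(t)$ by comparison. Suppose that $D\not\equiv0$. Then there is a time $t$ at which $D'(t)>0$ and at which the coupling condition and the expansion of Lemma \ref{lem:blow} hold. At this time $D(t)=(V-W)(t,0)$.

In Definition \ref{def:coupling}, $M\le0$ forces $r_1\le\sigma_1$, and $M\ge0$ forces $r_2\ge\sigma_2$. So for one of the two roads, with $\lambda=f_h'(r_h)$, the points $-\lambda s$, $s>0$, lie in $\overline{\Omega_h}$. By concavity, $W_t+\lambda W_x\ge\lambda r_h-f_h(r_h)$ a.e.\ on this road. Therefore
\begin{align*}
W(t,0)-W(t-s,-\lambda s)&\ge s(\lambda r_h-f_h(r_h)),\\
V(t,0)-V(t-s,-\lambda s)&=s(\lambda r_h-f_h(r_h))+o(s).
\end{align*}
It follows that $D(t-s)\ge(V-W)(t-s,-\lambda s)\ge D(t)-o(s)$, which contradicts $D'(t)>0$.
\end{proof}

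\section{Examples}\label{sec:ex}

\subsection{The Greenshields flux}
Let $f(\rho)=\rho(1-\rho)$ on $K=[0,1]$. For $\eta(\rho)=\rho^2$ condition \eqref{eq:planar} holds. On the line, entropy rate admissibility is then equivalent to Kru\v{z}kov's condition among all weak solutions.

Now take $\eta(\rho)=\rho^3$ and the shock from $u_-=1/3$ to $u_+=1$, which describes traffic running into a jam. For $k_-=0$, $k_+=2/3$ and $p=7/15$,
\[
f^k(p)=\tfrac7{45}<\tfrac8{45}=f^u(p),\qquad\eta^k(p)=\tfrac{28}{135}<\tfrac{31}{135}=\eta^u(p).
\]
The wedge is given by $\alpha=-1/2$ and $\beta=-7/24$. By \eqref{eq:gain}, the competitor $W=\max\{V^0,B\}$ dissipates faster than the shock by at least $1/216-C(\theta-1)$ per unit time.

This competitor takes four values and satisfies $w(\theta t,\theta x)=w(t,x)$. Its stripes move with speed $\lambda=1/3$, which lies outside the wedge. Hence $w(t,\cdot)$ has a uniformly bounded number of jumps, and $w$ has locally bounded variation. It escapes the results of \cite{Da73,Da} because it is not self-similar and its jumps accumulate at the origin.

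\subsection{Non-existence for periodic data}
Failure of existence is not confined to special data. The next statement is a scalar counterpart of the conjecture in \cite{CFKM}, with all weak solutions as competitors. It applies, for example, to the Greenshields flux with $\eta(\rho)=e^\rho$.

\begin{proposition}
Let $f,\eta\in C^2(K)$ with $f''<0<\eta''$, and let $f''/\eta''$ be strictly monotone. On the line, no non-constant periodic datum with values in a compact subset of $(0,b)$ has an entropy rate admissible solution.
\end{proposition}
\begin{proof}
If four points of the curve $(k,f(k),\eta(k))$ were coplanar, Rolle's theorem would give a non-trivial combination of $f''$ and $\eta''$ with two zeros. This is excluded. The set of ordered quadruples is connected, so the pair $u$ chosen in the proof of Lemma \ref{lem:four} is always $(k_1,k_3)$ or always $(k_2,k_4)$. Every pair $0<u_-<u_+<b$ can be placed in either position. Hence \eqref{eq:below} can be satisfied for every such pair.

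The Kru\v{z}kov solution is locally of bounded variation for $t>0$ and converges to its mean as $t\to\infty$, see \cite[Chapter XI]{Da}. So it dissipates a positive amount of entropy. For $BV$ solutions the dissipation is concentrated on the jump set, which is therefore not empty. At a jump point \eqref{eq:shock} holds with $0<u_-<u_+<b$. Lemma \ref{lem:wedge} and Theorem \ref{thm:main} complete the proof.
\end{proof}

\section{Outlook}

\subsection{Smaller classes of competitors}
Recent work on gas dynamics compares only solutions that satisfy the local inequality for the given entropy. For strictly convex or concave fluxes this leaves a single solution on the line \cite{Pa94,DOW}. For general fluxes a cut may violate the local inequality. We do not know whether Theorem \ref{thm:main} remains true in this smaller class.

\subsection{Several space dimensions}
Potentials are not available in more than one space dimension. Whether maximal dissipation of one entropy implies Kru\v{z}kov's condition there is not settled by our method.

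\end{document}
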